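\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Dep}{Dep}

\title{Derived invariance of Krull dimension without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lank showed that proper algebraic spaces over a field which are Fourier--Mukai partners have the same Krull dimension, and that one is Cohen--Macaulay exactly when the other is. We give a short proof of his theorem, based on a formula for depth in terms of the degrees of nonzero Ext groups. The argument needs no duality theory and no properness, and it applies to every exact equivalence.
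\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A derived equivalence need not send points to points, so it gives no direct way to compare local rings. What it does preserve, by definition, is the set of degrees in which two objects have nonzero Ext groups. This suggests the following.

\begin{question}\label{q}
Can the depth of a local ring of an algebraic space be computed from such degrees alone?
\end{question}

We answer this with a formula, and deduce that Krull dimension and the Cohen--Macaulay property are derived invariants.

\subsection{Background}

For smooth projective varieties, invariance of dimension is usually deduced from the Serre functor; see \cite[Theorem 2.3]{Kaw}. Hern\'andez Ruip\'erez, L\'opez Mart\'in, and Sancho de Salas treated projective Cohen--Macaulay schemes, under additional hypotheses on the partner \cite[Theorem 4.4]{HLS}.

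Lank \cite[Theorem 1.2]{Lan} settled the case of Fourier--Mukai partners that are proper algebraic spaces over a field, with no restriction on singularities. His central step is that partners have the same set of depths at closed points. To prove it, he transports Serre duality across the equivalence. He then uses the kernel to compute the top cohomological degree of the transform of a complex twisted by the dualizing complex.

\subsection{Results}

For a Noetherian algebraic space $X$, put
\[
\Dep(X):=\{\depth_x(X) : x\in|X| \text{ closed}\}.
\]

\begin{theorem}\label{main}
Let $Y_1$ and $Y_2$ be algebraic spaces, each of finite presentation over a field, and let $F\colon \Db(Y_1)\to\Db(Y_2)$ be an exact equivalence.
\begin{enumerate}
\item\label{m1} $\dim Y_1=\dim Y_2$.
\item\label{m2} There is a bijection $W\mapsto W'$ from the connected components of $Y_1$ to those of $Y_2$ such that $F$ restricts to equivalences $\Db(W)\to\Db(W')$. Moreover, $\dim W=\dim W'$ and $\Dep(W)=\Dep(W')$.
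\item\label{m3} $Y_1$ is Cohen--Macaulay if and only if $Y_2$ is. Likewise, $Y_1$ is Cohen--Macaulay and equidimensional if and only if $Y_2$ is.
\item\label{m4} Suppose that $Y_1$ and $Y_2$ are proper over one field $k$ and that $F$ is the integral transform with kernel $E\in\Db(Y_1\times_kY_2)$. Then $W$ and $W'$ are Fourier--Mukai partners, with kernel $E|_{W\times_kW'}$.
\end{enumerate}
\end{theorem}

Under the hypotheses of \eqref{m4}, this is exactly \cite[Theorem 1.2]{Lan}. In \eqref{m1}--\eqref{m3} the spaces need not be proper or separated, the two fields may differ, and $F$ need not be linear or have a kernel. The equality $\Dep(Y_1)=\Dep(Y_2)$ even holds for arbitrary Noetherian algebraic spaces; see Theorem~\ref{thm:depth}.

\subsection{Comparisons}

The new step is the proof of Theorem~\ref{thm:depth}. It relates to earlier work as follows.
\begin{itemize}
\item From \cite{Lan} we take the plan of comparing depths at closed points by means of perfect complexes supported at one point. The passage from depths to dimension and Cohen--Macaulayness is also his, and Lemma~\ref{lem:dim} condenses the relevant parts of \cite[\S 6]{Lan}. No result of that paper is assumed.
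\item The proof in \cite{Lan} uses dualizing complexes and upper shriek functors on algebraic spaces, base change for the kernel, and the theory of relatively perfect kernels from \cite{GL}. None of these is used here.
\item Lemma~\ref{lem:formula} is a variant of the Auslander--Buchsbaum formula for complexes, for which see \cite{FI}. We do not claim it as new commutative algebra.
\item Koszul complexes at closed points were used as test objects on singular schemes by Sancho de Salas \cite{San}. Recognizing perfect complexes by the boundedness of Ext is familiar from \cite{Orl}. The argument for connected components is adapted from Bridgeland \cite[Example 3.2]{Bri}.
\end{itemize}

\subsection{Methodology}

\subsubsection{Key step}

For objects $P$ and $Q$ of a triangulated category, write $\Ext^i(P,Q)=\Hom(P,Q[i])$ and set
\begin{equation}\label{eq:delta}
\delta(P,Q):=\max\{i:\Ext^i(P,Q)\neq0\}+\min\{i:\Ext^i(Q,P)\neq0\}
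\end{equation}
whenever both terms exist. Exact equivalences preserve this integer. Suppose now that $P$ is perfect at a closed point $x$ of $X$, that $\Ext^*(P,Q)\neq0$, and that \emph{either one} of $P$ and $Q$ is supported on $\{x\}$. Then
\[
\delta(P,Q)=\depth_x(X).
\]
This answers Question~\ref{q}.

\subsubsection{Argument overview}

Take a perfect complex $P$ with support a closed point $x$ of $Y_1$, and a closed point $y$ in the support of $F(P)$. Let $\cO_y$ be the skyscraper sheaf at $y$. The first member of the pair $(P,F^{-1}\cO_y)$ is supported at a point, and so is the second member of its image $(F(P),\cO_y)$. The formula therefore applies on both spaces:
\[
\depth_x(Y_1)=\delta(P,F^{-1}\cO_y)=\delta(F(P),\cO_y)=\depth_y(Y_2).
\]

\section{Preliminaries}

We use the conventions of \cite{Sta}. In particular, Noetherian algebraic spaces are quasi-compact and quasi-separated. Throughout this section, $X$ is such a space.

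\subsection{Notation}

We write $\Db(X)$ for the derived category of complexes on the small \'etale site with bounded coherent cohomology. For a Noetherian ring $R$, the category $\Db(R)$ consists of the complexes with bounded, finitely generated cohomology.

A \textbf{chart} is a surjective \'etale morphism $a\colon U\to X$ with $U$ affine. The map $|a|$ is open. For $u\in U$ and $A\in\Db(X)$, let $A_u\in\Db(\cO_{U,u})$ be the stalk of $a^*A$ at $u$.

\subsection{Krull dimension}

If $a(u)=x$, then $\depth_x(X):=\depth\cO_{U,u}$ and $\dim_x(X):=\dim_u(U)$ do not depend on the chart or on $u$. We have $\dim X=\dim U$, and $X$ is Cohen--Macaulay if and only if $U$ is. We call $X$ \textbf{equidimensional} if $\dim_x(X)=\dim X$ for all $x\in|X|$.

For an affine scheme $U$ of finite type over a field, we use the following standard facts \cite[Tags 0A21, 00RF, 00OV]{Sta}.
\begin{itemize}
\item The closed points are dense. The number $\dim_u(U)$ is the largest dimension of an irreducible component through $u$, and it equals $\dim\cO_{U,u}$ when $u$ is closed.
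\item The Cohen--Macaulay locus is open. It contains the generic points, whose local rings are Artinian.
\item If $U$ is Cohen--Macaulay, then $u\mapsto\dim_u(U)$ is locally constant.
\end{itemize}

\subsection{Support}\label{sec:support}

The support of $A\in\Db(X)$ is the closed set of points $a(u)$ with $A_u\neq0$; this condition depends only on $a(u)$. We need three facts about algebraic spaces.
\begin{enumerate}
\item[(S1)] The space $|X|$ is Noetherian, and each nonempty closed subset contains a closed point \cite[Tags 04ZF, 03JX, 03K6, 005E]{Sta}.
\item[(S2)] Some dense open subspace of $X$ is a scheme \cite[Tag 06NH]{Sta}. So if $|X|$ is a single point, then $X$ is the spectrum of an Artinian local ring.
\item[(S3)] For closed $T\subseteq|X|$, the category of complexes with quasi-coherent cohomology supported on $T$ is generated by one of its perfect objects \cite[Tag 0AEC]{Sta}.
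\end{enumerate}
Let $x\in|X|$ be closed. By (S2), the reduced closed subspace on $\{x\}$ is the spectrum of a field. Its structure sheaf is a nonzero coherent sheaf $\cO_x$ on $X$ whose endomorphism ring is that field. By (S3), there is then a perfect complex $P_x$ with $\Supp P_x=\{x\}$. (On a scheme, take the Koszul complex on generators of the ideal of $x$ in an affine neighborhood, and extend it by zero.)

\subsection{Integral transforms}

Let $Y_1$ and $Y_2$ be proper over a field $k$, and let $p_i\colon Y_1\times_kY_2\to Y_i$ be the projections. An object $E\in\Db(Y_1\times_kY_2)$ is the kernel of the integral transform $\Phi_E=\mathbf{R}p_{2*}(\mathbf{L}p_1^*(-)\otimes^{\mathbf{L}}E)$. The two spaces are \textbf{Fourier--Mukai partners} if some $\Phi_E$ induces an equivalence $\Db(Y_1)\to\Db(Y_2)$.

\section{Local vanishing}

In this section $R$ is a Noetherian local ring with residue field $\kappa$.

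\begin{lemma}\label{lem:minimal}
An object $A\in\Db(R)$ is nonzero if and only if $\Ext^i_R(A,\kappa)\neq0$ for some $i$. If this happens for only finitely many $i$, then $A$ is perfect.
\end{lemma}

\begin{proof}
If $L$ is a minimal free resolution of $A$, then $\Ext^i_R(A,\kappa)=\Hom_R(L^{-i},\kappa)$.
\end{proof}

\begin{lemma}\label{lem:formula}
Let $P,Q\in\Db(R)$, with $P$ perfect and $\Ext^*_R(P,Q)\neq0$. If $P$ or $Q$ has cohomology of finite length, then $\delta(P,Q)$ is defined and equals $\depth R$.
\end{lemma}

\begin{proof}
Put $P^\vee=\RHom_R(P,R)$ and $C=\RHom_R(P,Q)\cong Q\otimes^{\mathbf{L}}_RP^\vee$. The complex $C$ is nonzero and bounded, and its cohomology has finite length. The largest $s$ with $H^s(C)\neq0$ is the first term of \eqref{eq:delta}. For the second term, adjunction gives
\[
\RHom_R(Q,P)\cong\RHom_R(Q,\RHom_R(P^\vee,R))\cong\RHom_R(C,R).
\]

Let $t=\depth R$. For every nonzero module $N$ of finite length, the least $p$ with $\Ext^p_R(N,R)\neq0$ is $t$. For $N=\kappa$ this is Rees's characterization of depth \cite[\S1.2]{BH}, and the general case follows by induction on the length. Hence the spectral sequence
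\[
E_2^{p,q}=\Ext^p_R(H^{-q}(C),R)\Longrightarrow\Ext^{p+q}_R(C,R)
\]
is concentrated in the quadrant $p\geq t$, $q\geq-s$, and its corner term $E_2^{t,-s}$ is nonzero. So the second term of \eqref{eq:delta} is $t-s$, and $\delta(P,Q)=s+(t-s)=t$.
\end{proof}

\section{Points in supports}

The next lemma lets us pass between a space and its local rings.

\begin{lemma}\label{lem:local}
Let $X$ be a Noetherian algebraic space, $U\to X$ a chart, and $u\in U$ a point over a closed point $x\in|X|$. Put $R=\cO_{U,u}$, and let $A,B\in\Db(X)$.
\begin{enumerate}
\item\label{l1} If $A$ is supported on $\{x\}$, then $A_u$ has cohomology of finite length. The stalk $(\cO_x)_u$ is the residue field of $R$.
\item\label{l2} If $A$ or $B$ is supported on $\{x\}$, then for every $i$,
\[
\Ext^i_X(A,B)\neq0\iff\Ext^i_R(A_u,B_u)\neq0.
\]
\item\label{l3} $x\in\Supp A$ if and only if $\Ext^*_X(A,\cO_x)\neq0$.
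\end{enumerate}
\end{lemma}

\begin{proof}
A coherent sheaf $M$ with support $\{x\}$ is a module on the closed subspace $Z$ defined by its annihilator. By (S2), $Z$ is the spectrum of an Artinian ring. Thus $H^0(X,M)\neq0$, and $H^p(X,M)=0$ for $p>0$. The closed subscheme $U\times_XZ$ of $U$ is \'etale over $Z$, hence zero-dimensional, so $M_u$ has finite length. If $M=\cO_x$, then $U\times_XZ$ is \'etale over a field, so its local ring at $u$ is a field. This proves \eqref{l1}.

On $U$, represent $A$ by a bounded above complex of finite free modules and $B$ by a bounded complex of finite modules. Their Hom complex shows that the sheaves $\mathcal{E}xt^q(A,B)$ are coherent, vanish for $q\ll0$, and have stalks $\Ext^q_{\cO_{U,w}}(A_w,B_w)$ at the points $w\in U$. In the situation of \eqref{l2} these sheaves are supported on $\{x\}$, so they have no higher cohomology. The local-to-global spectral sequence gives
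\[
\Ext^i_X(A,B)\cong H^0(X,\mathcal{E}xt^i(A,B)).
\]
By the first paragraph, this group is nonzero exactly when the sheaf $\mathcal{E}xt^i(A,B)$ is nonzero, that is, when its stalk at $u$ is nonzero. This proves \eqref{l2}.

Part \eqref{l3} follows from \eqref{l1}, \eqref{l2}, and Lemma~\ref{lem:minimal}.
\end{proof}

\section{Depth at closed points}

\begin{theorem}\label{thm:depth}
Let $F\colon\Db(X)\to\Db(Y)$ be an exact equivalence, where $X$ and $Y$ are Noetherian algebraic spaces. If $x\in|X|$ and $y\in\Supp F(P_x)$ are closed points, then $\depth_x(X)=\depth_y(Y)$. Consequently, $\Dep(X)=\Dep(Y)$.
\end{theorem}

\begin{proof}
Put $P=P_x$, $P'=F(P)$, and $Q=F^{-1}(\cO_y)$. Choose points $u$ and $v$ over $x$ and $y$ in charts of $X$ and $Y$. Let $R$ and $S$ be their local rings, and let $\kappa$ be the residue field of $S$. We apply Lemma~\ref{lem:local} on $X$, where $P$ is supported on $\{x\}$, and on $Y$, where $\cO_y$ is supported on $\{y\}$. Since $F$ preserves Ext groups, we obtain for every $i$
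\begin{align}
\Ext^i_R(P_u,Q_u)\neq0&\iff\Ext^i_S(P'_v,\kappa)\neq0,\label{eq:one}\\
\Ext^i_R(Q_u,P_u)\neq0&\iff\Ext^i_S(\kappa,P'_v)\neq0.\label{eq:two}
\end{align}
The left side of \eqref{eq:one} holds for only finitely many $i$, because $P_u$ is perfect and $Q_u$ is bounded. So $P'_v$ is perfect, by Lemma~\ref{lem:minimal}. The right side holds for some $i$, by the same lemma, because $P'_v\neq0$.

Both $P_u$ and $\kappa$ have cohomology of finite length. Hence Lemma~\ref{lem:formula} applies to $(P_u,Q_u)$ and to $(P'_v,\kappa)$, and \eqref{eq:one} and \eqref{eq:two} give
\[
\depth R=\delta(P_u,Q_u)=\delta(P'_v,\kappa)=\depth S.
\]

For every closed $x$ we have $F(P_x)\neq0$, so a point $y$ as in the statement exists by (S1). Thus $\Dep(X)\subseteq\Dep(Y)$. The same argument for $F^{-1}$ gives equality.
\end{proof}

\begin{example}
Mukai's equivalence for an elliptic curve over an algebraically closed field \cite{Muk} sends $P_x=\cO_x$ to a line bundle $L$. For any closed point $y$, the groups $\Ext^*(L,\cO_y)$ and $\Ext^*(\cO_y,L)$ are concentrated in degrees $0$ and $1$, respectively. So $\delta(L,\cO_y)=1$, although $L$ is supported on the whole curve.
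\end{example}

\section{Invariants}

We first express dimension and Cohen--Macaulayness in terms of $\Dep$.

\begin{lemma}\label{lem:dim}
Let $X$ be a nonempty algebraic space of finite presentation over a field $k$.
\begin{enumerate}
\item\label{d1} $\dim X=\max\Dep(X)$.
\item\label{d2} $X$ is Cohen--Macaulay and equidimensional if and only if $\Dep(X)$ has one element.
\item\label{d3} $X$ is Cohen--Macaulay if and only if $\Dep(W)$ has one element for each connected component $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\colon U\to X$ be a chart. The fiber over a closed point of $|X|$ contains a closed point of $U$. Conversely, let $u\in U$ be closed. Then $\Spec\kappa(u)\times_XU$ is quasi-compact and \'etale over $\kappa(u)$, hence finite over $k$. Its image in $U$, which is the fiber over $a(u)$, is therefore closed. As $|a|$ is open and surjective, $a(u)$ is closed. This shows that $\Dep(X)=\Dep(U)$.

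Put $d=\dim X=\dim U$. At every closed point $u\in U$,
\begin{equation}\label{eq:chain}
\depth\cO_{U,u}\leq\dim\cO_{U,u}=\dim_u(U)\leq d.
\end{equation}
Let $Z$ be an irreducible component of $U$. The Cohen--Macaulay points of $Z$ lying on no other component form a nonempty open subset of $U$, and the depth at a closed point of this subset is $\dim Z$. So $\dim Z\in\Dep(X)$. Together with \eqref{eq:chain}, this proves \eqref{d1}.

Suppose $\Dep(X)$ has one element, necessarily $d$. Then every $Z$ has dimension $d$, so $X$ is equidimensional. By \eqref{eq:chain}, $U$ is Cohen--Macaulay at all closed points, and hence everywhere. Conversely, if $X$ is Cohen--Macaulay and equidimensional, then \eqref{eq:chain} consists of equalities. This proves \eqref{d2}.

If $X$ is Cohen--Macaulay, then $\dim_u(U)$ is locally constant on $U$. Since $|a|$ is open and surjective, $\dim_x(X)$ is locally constant on $|X|$. So each connected component is equidimensional. The components are open by (S1), and \eqref{d3} follows by applying \eqref{d2} to each of them.
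\end{proof}

An open and closed subspace $W\subseteq X$ gives a product decomposition $\Db(X)=\Db(W)\times\Db(X\setminus W)$. We identify $\Db(W)$ with the subcategory of objects supported on $W$.

\begin{proposition}\label{prop:components}
Let $F\colon\Db(X)\to\Db(Y)$ be an exact equivalence, where $X$ and $Y$ are Noetherian algebraic spaces. There is a bijection $W\mapsto W'$ between their connected components such that $F$ maps $\Db(W)$ onto $\Db(W')$.
\end{proposition}

\begin{proof}
Let $W\subseteq X$ be any open and closed subspace. Let $\mathcal{A}$ and $\mathcal{B}$ be the essential images of $\Db(W)$ and $\Db(X\setminus W)$, so that $\Db(Y)=\mathcal{A}\times\mathcal{B}$. For a closed point $y\in|Y|$, the object $\cO_y$ is indecomposable, so it lies in one factor. By Lemma~\ref{lem:local}\eqref{l3}, no object of the other factor has $y$ in its support. By (S1), it follows that
\[
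\Supp A\cap\Supp B=\varnothing\qquad\text{for all }A\in\mathcal{A},\ B\in\mathcal{B}.
\]

Write $\cO_Y\cong A_0\oplus B_0$ with $A_0\in\mathcal{A}$ and $B_0\in\mathcal{B}$. The supports of $A_0$ and $B_0$ are disjoint closed sets covering $|Y|$, so $W':=\Supp A_0$ is open and closed. The display gives $\mathcal{A}\subseteq\Db(W')$ and $\mathcal{B}\subseteq\Db(Y\setminus W')$. These inclusions are equalities, since every object is the sum of an object of $\mathcal{A}$ and an object of $\mathcal{B}$.

The map $W\mapsto W'$ preserves inclusions, and the same construction for $F^{-1}$ gives an inclusion-preserving inverse. So it matches the minimal nonempty open and closed subspaces. By (S1), these are the connected components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If one space is empty, then both categories are zero and both spaces are empty. Assume otherwise.

Theorem~\ref{thm:depth} gives $\Dep(Y_1)=\Dep(Y_2)$. Proposition~\ref{prop:components} gives the bijection $W\mapsto W'$ and the equivalences $\Db(W)\to\Db(W')$. Applying Theorem~\ref{thm:depth} to these gives $\Dep(W)=\Dep(W')$. Parts \eqref{m1}, \eqref{m2}, and \eqref{m3} now follow from Lemma~\ref{lem:dim}.

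In the situation of \eqref{m4}, the components are closed subspaces and hence proper over $k$. For $A\in\Db(W)$, the complex $\mathbf{L}p_1^*A\otimes^{\mathbf{L}}E$ vanishes outside the open and closed subspace $W\times_kY_2$. Since $\mathbf{R}p_{2*}$ commutes with restriction to the open subspace $W'$, we have
\[
\Phi_E(A)|_{W'}\cong\Phi_{E|_{W\times_kW'}}(A),
\]
naturally in $A$. So the equivalence $\Db(W)\to\Db(W')$ is the integral transform with kernel $E|_{W\times_kW'}\in\Db(W\times_kW')$.
\end{proof}

\begin{thebibliography}{HLS}

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[Bri]{Bri} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34.

\bibitem[FI]{FI} H.-B.~Foxby and S.~Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. \textbf{331} (2003), 119--137.

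\bibitem[GL]{GL} E.~Guisado Villalgordo and P.~Lank, \emph{Relative Fourier--Mukai theory for algebraic spaces}, arXiv:2609.01298.

\bibitem[HLS]{HLS} D.~Hern\'andez Ruip\'erez, A.~C.~L\'opez Mart\'in, and F.~Sancho de Salas, \emph{Relative integral functors for singular fibrations and singular partners}, J. Eur. Math. Soc. \textbf{11} (2009), 597--625.

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

\bibitem[Lan]{Lan} P.~Lank, \emph{Krull dimension is a Fourier--Mukai invariant}, arXiv:2611.41136.

\bibitem[Muk]{Muk} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[Orl]{Orl} D.~Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. \textbf{197} (2006), 1827--1840.

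\bibitem[San]{San} F.~Sancho de Salas, \emph{Koszul complexes and fully faithful integral functors}, arXiv:0712.0261.

\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
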